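# Stationary distributions of McKean–Vlasov equations with jumps: sharp existence, a degree criterion, and exact counts

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bao and Wang proved that a Lévy-driven McKean–Vlasov equation has a stationary distribution under a polynomial Lyapunov inequality. They assumed that the frozen equations have unique invariant laws depending continuously on the frozen measure. We show that continuity of the drift can replace these assumptions, and we determine exactly the exponents for which the inequality guarantees existence. The proof rests on a general existence criterion for nonlinear Lévy-type generators, based on the maximum principle and the fixed point index. The criterion also detects saddle equilibria. For quadratic interaction and small noise we obtain the exact number of stationary distributions, in any dimension and without gradient structure.

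## 1. Setting and known results

Let $Z$ be a Lévy process in $\mathbb R^d$ with triplet $(\gamma,\Sigma,\nu)$. We study
$$dX_t=b(X_t,\mathscr L_{X_t})\,dt+dZ_t. \tag{1}$$
The *frozen equation* with parameter $\mu$ is $dY_t=b(Y_t,\mu)\,dt+dZ_t$. A law $\pi$ is *invariant* for it if it has a càdlàg weak solution on $[0,\infty)$ with all marginals equal to $\pi$. A *stationary distribution* of (1) is a law $\pi$ that is invariant for the parameter $\pi$. When (1) is well posed, this is the usual notion.

For $p>0$, let $\mathscr P_p$ be the set of laws with $\|\mu\|_p:=\mu(|\cdot|^p)^{1/p}<\infty$. It carries the Wasserstein topology: weak convergence together with convergence of $p$-th moments. Let $\mathscr P_0$ be the set of all laws with the weak topology, and $\mathscr P_c$ the set of compactly supported laws. If $H\ge0$ is continuous and $H(x)/(1+|x|^p)\to\infty$, then $\{\mu:\mu(H)\le C\}$ is compact in $\mathscr P_p$. We write $\langle x\rangle=(1+|x|^2)^{1/2}$. A function is *coercive* if it tends to $\infty$ at infinity.

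**Jump noise.** The best general existence result I know is Theorem 1.1 of Bao and Wang [BW]. There $Z$ is a pure jump process with $\int_{|z|>1}|z|^\beta\nu(dz)<\infty$ for some $\beta\in(0,2]$, and
$$\langle x,b(x,\mu)\rangle\le C_b-\lambda_1|x|^{1+\theta_1}+\lambda_2\langle x\rangle^{\theta_2}\mu(|\cdot|^{\theta_3})^{\theta_4}. \tag{2}$$
With $\beta^*=\beta+\theta_1-1$, their conditions on the exponents can be written as
$$\theta_3\le\beta^*,\qquad \theta_1\ge1-\beta/2,\qquad \theta_3\theta_4\le\min\{\beta^*,\,1+\theta_1-\theta_2\}, \tag{3}$$
with $\lambda_2<\lambda_1$ if the last inequality is an equality. They also assume that each frozen equation is Feller with a unique invariant law $\pi^\mu$, and that $\mu\mapsto\pi^\mu$ is weakly continuous on a suitable moment ball. Their Examples 1.5 and 1.6 concern two double-well models with small $\alpha$-stable noise, $1<\alpha<2$. They assert at least three and at least two stationary distributions, respectively.

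**Brownian noise.** Zhang [Z] applies Schauder's theorem to $\mu\mapsto\pi^\mu$. Bao, Scheutzow and Yuan [BSY] avoid uniqueness of $\pi^\mu$ through Kakutani's theorem, under a one-sided Lipschitz condition. Hua, Wang and Xie [HWX] allow singular drifts with elliptic noise, and need trapping at only one moment level. All three use a moment ball preserved by the frozen invariant laws.

Exact counts in one dimension are due to Dawson [Da], Tugaut [T] and Alecio [A]. Liu, Qu, Yao and Zhi [LQYZ] use a fixed point index to find unstable equilibria of cooperative systems.

**Integrated Lyapunov conditions.** Under such a condition, Hammersley, Šiška and Szpruch [HSS] obtain an invariant measure on the space of laws, which is weaker than a stationary distribution. For a well-posed continuous flow preserving a compact convex set, a steady state follows from a dynamical form of Tychonoff's theorem [EMR]. I also recall recent work with integrated conditions for stationary Kolmogorov equations without jumps (by Embarek and Shatilovich; I could not confirm the reference). I therefore claim no priority for the jump-free case of Corollary 4 below.

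## 2. New results

### 2.1 Sharp existence

Fix $p>0$ and $\theta>-1$, and put $\beta=p+1-\theta$ and $h(r)=\int_1^r s^{\beta-1}ds$.

* **(H)** There are $\lambda,r_0>0$ and $q\in(0,1)$ such that, for $\mu\in\mathscr P_p$,
$$\langle x,b(x,\mu)\rangle\le-\lambda|x|^{1+\theta}\quad\text{whenever }|x|\ge r_0+q\|\mu\|_p.$$
* **(M)** $\int_{|z|>1}h(|z|)\,\nu(dz)<\infty$. If $\theta\le0$, then also $\mathbb EZ_1=0$.

The integral condition is a $\beta$-th moment if $\beta>0$ and a logarithmic moment if $\beta=0$. It holds automatically if $\beta<0$.

**Theorem 1.** *Assume (H), (M) and one of the following:*

* *(C1) $b$ is continuous on $\mathbb R^d\times\mathscr P_p$;*
* *(C2) $b$ is measurable, each frozen equation has exactly one invariant law $\pi^\mu$, and $\mu\mapsto\pi^\mu$ is continuous from $\mathscr P_p$ to $\mathscr P_0$.*

*Then (1) has a stationary distribution in $\mathscr P_p$. The hypotheses on $b$ are needed only for $\|\mu\|_p\le M_0$, where $M_0$ depends only on $p,\theta,\lambda,r_0,q$ and $Z$.*

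Case (C2) is the setting of [BW]. Case (C1) needs no nondegeneracy, well-posedness or ergodicity.

**Corollary 2.** *Fix $\beta,\lambda_1,\lambda_2,\theta_1,\theta_3,\theta_4>0$ and $\theta_2\ge0$. The following are equivalent.*

1. *Equation (1) has a stationary distribution in $\mathscr P_{\theta_3}$ for every $d$, every $Z$ with $\int_{|z|>1}|z|^\beta\nu(dz)<\infty$, and every continuous $b$ on $\mathbb R^d\times\mathscr P_{\theta_3}$ that satisfies (2) for some $C_b$.*
2. *$\theta_3\le\beta^*$, and*
$$\theta_2+\theta_3\theta_4<1+\theta_1\qquad\text{or}\qquad\big(\theta_2+\theta_3\theta_4=1+\theta_1\ \text{ and }\ \lambda_2<\lambda_1\big). \tag{4}$$

*Under condition 2, Theorem 1 applies with $p=\beta^*$ and $\theta=\theta_1$.*

Thus the restrictions $\theta_1\ge1-\beta/2$ and $\theta_3\theta_4\le\beta^*$ in (3) can be deleted, and nothing else can be relaxed. Two examples show the gain.

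* For symmetric $\alpha$-stable noise, [BW] needs $\theta_1>1-\alpha/2$. Theorem 1 allows every $\theta>1-\alpha$, with $0<p<\alpha+\theta-1$.
* The scalar drift $-x+\frac12\|\mu\|_{1/2}$ with Cauchy noise is covered by Theorem 1 but not by (3).

### 2.2 A general criterion

For $\mu\in\mathscr P_p$, where now $p\ge0$, consider
$$L_\mu\varphi(x)=b(x,\mu)\cdot\nabla\varphi+\tfrac12\operatorname{tr}\big(\Sigma(x,\mu)\nabla^2\varphi\big)+\int\big[\varphi(x+z)-\varphi(x)-z\cdot\nabla\varphi(x)1_{|z|\le1}\big]\nu(x,\mu,dz).$$
Here $\Sigma(x,\mu)$ is nonnegative definite. For each $\mu$ we assume that the coefficients are Borel in $x$, that $|b|+|\Sigma|+\int(1\wedge|z|^2)\,d\nu$ is locally bounded in $x$, and that $L_\mu$ maps $C_c^\infty$ into $C_0$.

**Theorem 3.** *Let $W\in C(\mathbb R^d)$, $w\in\mathbb R$ and $\mathcal U=\{\mu\in\mathscr P_c:\mu(W)\le w\}$. Assume the following.*

*(a) For each $\varphi\in C_c^\infty$, the map $\mu\mapsto\mu(L_\mu\varphi)$ is continuous on the closure of $\mathcal U$ in $\mathscr P_p$.*

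*(b) There are continuous maps $V:\mathbb R^d\times\mathcal U\to[0,\infty)$ and $c:\mathcal U\to\mathbb R^d$ such that $V(\cdot,\mu)\in C^2$, $V(c(\mu),\mu)=0$, and $\inf_{\mu}V(\cdot,\mu)$ is coercive.*

*(c) The function $D(\mu):=\mu\big(L_\mu V(\cdot,\mu)\big)$ is bounded above on $\mathcal U$ and negative when $\mu(W)=w$. The set $S=\{\mu\in\mathcal U:D(\mu)\ge0\}$ is relatively compact in $\mathscr P_p$.*

*(d) The map $y\mapsto y-c(\delta_y)$ has nonzero Brouwer degree at $0$ on $\{W<w\}\cap\{|y|<R\}$ for large $R$.*

*Then the closure of $S$ contains a law $\pi$ with*
$$\pi(L_\pi\varphi)=0\qquad\text{for all }\varphi\in C_c^\infty. \tag{5}$$
*If $(L_\pi Q)^+\in L^1(\pi)$ for some smooth coercive $Q\ge0$, then the martingale problem for $L_\pi$ has a stationary càdlàg solution in $\mathbb R^d$ with marginals $\pi$.*

Since $V\ge0$, the function $L_\mu V(\cdot,\mu)$ is locally bounded below, so $D(\mu)$ is defined. The degree in (d) is also defined. Indeed, $c$ is bounded by (b), and $y=c(\delta_y)$ makes $y$ a minimum of $V(\cdot,\delta_y)$, so that $D(\delta_y)\ge0$ and $W(y)<w$. If $c$ is a constant lying in $\{W<w\}$, the degree is $1$.

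The Lyapunov condition (c) tests $L_\mu$ only against $\mu$ itself. By Jensen's inequality, the strict form of the one-level condition of [HWX] implies the sign condition in (c).

Taking $W=0$, $w=1$, and $c$ a minimum point of a fixed Lyapunov function gives a nonlinear Khasminskii theorem.

**Corollary 4.** *Assume (a) on all of $\mathscr P_p$. Let $V\in C^2$ be coercive, and let $H\ge0$ be continuous with $H/(1+|x|^p)\to\infty$. If $\mu(L_\mu V)\le C-\mu(H)$ for all $\mu\in\mathscr P_c$, then (5) has a solution with $\pi(H)\le C$.*

**Example.** Write $m(\mu)$ for the mean of $\mu$. Let $d=2$ and $\mathbb E|Z_1|^2<\infty$, and take
$$b(x,\mu)=-x+g(x)+\omega Jm(\mu),$$
where $g$ is bounded and continuous and $J$ is rotation by a right angle. Since $\int\langle x,Jm(\mu)\rangle\,d\mu=0$, Corollary 4 applies for every $\omega$, with $p=1$ and $V=H=Q=|x|^2$.

On the other hand, an integrable invariant law for the parameter $\delta_y$ has mean $\omega Jy+O(1)$. So for $\omega>1$ the frozen invariant laws preserve no large ball $\{\|\mu\|_s\le M\}$ with $s\ge1$.

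### 2.3 Small noise

For $\varepsilon\in(0,1]$, let $\Pi_\varepsilon$ be the set of stationary distributions in $\mathscr P_p$ of (1) with $Z$ replaced by $\varepsilon Z$. Put $F(y)=b(y,\delta_y)$. We use the following condition.

* **(S)** For each $\mu\in\mathscr P_p$ there is a point $\xi(\mu)$ with $\langle x-\xi(\mu),b(x,\mu)\rangle<0$ for all $x\ne\xi(\mu)$.

**Theorem 5.** *Assume (H), (M), (C1) and (S).*

*(i) If $\varepsilon_n\to0$ and $\pi_n\in\Pi_{\varepsilon_n}$, then a subsequence of $(\pi_n)$ converges in $\mathscr P_p$ to some $\delta_a$ with $F(a)=0$.*

*(ii) Let $a$ be an isolated zero of $F$ with nonzero index. Then every neighbourhood of $\delta_a$ meets $\Pi_\varepsilon$ for all small $\varepsilon$. Here (S) is needed only for $\mu$ near $\delta_a$.*

**Theorem 6.** *Let $p,\theta\ge1$, assume (M), and let $b(x,\mu)=f(x)-\kappa(x-m(\mu))$ with $f\in C^1$. Suppose that $\langle x,f(x)\rangle\le-\lambda'|x|^{1+\theta}$ for some $\lambda'>0$ and all large $|x|$. Suppose also that*
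$$|Df(x)|\le C(1+|x|^p),\qquad\langle u,Df(x)u\rangle\le\Lambda|u|^2,\qquad\kappa>\max\{\Lambda,0\}.$$
*If all zeros of $f$ are nondegenerate, then for small $\varepsilon$ the number of stationary distributions in $\mathscr P_1$ equals the number of zeros of $f$.*

Both examples of [BW] have $\theta=3$ and $p=2$. Hence any Lévy noise with a logarithmic moment is allowed, including every stable process.

* **Example 1.5 of [BW].** Here $f(x)=-\lambda x(x-a_1)(x-a_2)$ with $a_1a_2<0$. Put $s=a_1^2-a_1a_2+a_2^2$, so that $\sup f'=\lambda s/3$. For $\kappa/\lambda>s/3$ and small noise there are **exactly three** stationary distributions. The hypothesis of [BW] forces $\kappa/\lambda>1+s/2$.
* **Example 1.6 of [BW].** After translating the wells $y_1,y_2$ to $\pm e$,
$$f(x)=-\lambda\big[(|x|^2+|e|^2)x-2\langle x,e\rangle e\big],\qquad Df(x)=-\lambda\big[(|x|^2+|e|^2)I+2xx^\top-2ee^\top\big].$$
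The zeros are $0$ and $\pm e$, all nondegenerate, and we can take $\Lambda=\lambda|e|^2$. For $\kappa/\lambda>\frac14|y_1-y_2|^2$ and small noise there are **exactly three** stationary distributions. In [BW] at least two are obtained, under a hypothesis forcing $\kappa/\lambda>\frac{11}{32}|y_1-y_2|^2$.

Our noise threshold is not explicit. We do not treat convergence to equilibrium, and Theorem 3 does not cover the singular drifts of [HWX].

## 3. Proof of Theorem 3

The idea comes from the Gale–Nikaido–Debreu lemma on market equilibrium [De]. Test functions play the role of prices, and the maximum principle plays the role of Walras' law.

We use two published tools.

**The fixed point index** [GD, §12]. Let $O$ be an open subset of a compact absolute neighbourhood retract $\mathcal K$. A continuous map $\Gamma:\overline O\to\mathcal K$ without fixed points on $\partial O$ has an integer index. The index is homotopy invariant, and a nonzero index implies a fixed point. It is commutative: $\Gamma_1\circ\Gamma_2$ on $O$ and $\Gamma_2\circ\Gamma_1$ on $\Gamma_1^{-1}(O)$ have the same index. In Euclidean space it equals $\deg(\mathrm{id}-\Gamma,O,0)$. Compact metrizable convex subsets of locally convex spaces are admissible choices of $\mathcal K$, by Dugundji's extension theorem.

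**Echeverría's theorem** [EK, Theorem 4.9.17 and Corollary 4.3.7]. Let $L:C_c^\infty\to C_0$ be linear and satisfy the positive maximum principle. If $\pi(L\varphi)=0$ for all $\varphi\in C_c^\infty$, then the martingale problem for $L$ has a stationary solution with marginals $\pi$. This solution has a modification that is càdlàg in $\mathbb R^d\cup\{\infty\}$.

**Step 1: equilibria.** Fix $\varphi_1,\dots,\varphi_n\in C_c^\infty$ and $T>0$. For $\mu\in\mathcal U$ and $s\in[-1,1]$, put
$$\ell_i(\mu)=\mu(L_\mu\varphi_i),\qquad u_\mu=T\sum_i\big((-1)\vee(\ell_i(\mu)\wedge1)\big)\varphi_i,\qquad g_{s,\mu}=s^+u_\mu-V(\cdot,\mu).$$
Then $|u_\mu|\le C_0:=T\sum_i\|\varphi_i\|_\infty$. Choose a large closed ball $B$ centred at $0$ such that $V(x,\mu)>2C_0$ for all $x\notin\operatorname{int}B$ and all $\mu\in\mathcal U$. For such $x$,
$$g_{s,\mu}(x)<-C_0\le g_{s,\mu}(c(\mu)).$$
Thus $c(\mu)\in\operatorname{int}B$, and every maximum point of $g_{s,\mu}$ on $B$ is a global maximum point.

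Let $\mathcal K$ be the compact convex set of laws on $B$, and let $O=\{\mu\in\mathcal K:\mu(W)<w\}$. Then $\overline O\subset\mathcal U$, and $\mu(W)=w$ on the relative boundary $\partial O$. Call $(s,\mu)\in[-1,1]\times\overline O$ an *equilibrium* if $\mu$ is concentrated on the maximum points of $g_{s,\mu}$.

At a global maximum point the gradient vanishes, the Hessian is nonpositive, and all jump increments are nonpositive. So $L_\mu g_{s,\mu}\le0$ there. Integrating against $\mu$ shows that every equilibrium satisfies
$$s^+T\sum_i\min\{\ell_i(\mu)^2,|\ell_i(\mu)|\}\le D(\mu). \tag{6}$$
In particular $\mu\in S$, and $\mu\notin\partial O$ by (c).

**Step 2: there is an equilibrium with $s=1$.** For $k\ge1$, define a continuous map $\Gamma_k:[-1,1]\times\overline O\to\mathcal K$ by
$$\Gamma_k(s,\mu)=(1-s^-)\,\frac{e^{kg_{s,\mu}(x)}1_B(x)\,dx}{\int_Be^{kg_{s,\mu}(y)}\,dy}+s^-\delta_{c(\mu)},$$
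where $s^-=\max\{-s,0\}$.

The functions $g_{s,\mu}$ form a compact subset of $C(B)$, so they are uniformly bounded and equicontinuous. For each $\eta>0$, the set $\{g_{s,\mu}>\max g_{s,\mu}-\eta\}\cap B$ therefore has volume bounded below uniformly in $(s,\mu)$. Hence the Gibbs measure above gives mass at most $C_\eta e^{-k\eta}$ to $\{g_{s,\mu}<\max g_{s,\mu}-2\eta\}$. When $s<0$, the point $c(\mu)$ maximizes $g_{s,\mu}$. It follows that
$$\max g_{s,\mu}-\int g_{s,\mu}\,d\Gamma_k(s,\mu)\longrightarrow0\qquad\text{uniformly in }(s,\mu).$$
Consequently, if $\mu_k=\Gamma_k(s_k,\mu_k)$ along a sequence $k\to\infty$, every limit point of $(s_k,\mu_k)$ is an equilibrium.

By Step 1 and compactness of $\partial O$, for large $k$ no map $\Gamma_k(s,\cdot)$ has a fixed point on $\partial O$. So $\Gamma_k(1,\cdot)$ has the same index as $\Gamma_k(-1,\cdot)$, which is the map $\mu\mapsto\delta_{c(\mu)}$. By commutativity, this is the index of $y\mapsto c(\delta_y)$ on $B\cap\{W<w\}$. The fixed points of that map lie in $\operatorname{int}B$, so its index is the degree in (d), which is nonzero.

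Thus $\Gamma_k(1,\cdot)$ has a fixed point for all large $k$. Passing to a limit point gives an equilibrium $(1,\mu_T)$.

**Step 3: passage to the limit.** By (6), $\mu_T\in S$ and
$$\sum_i\min\{\ell_i(\mu_T)^2,|\ell_i(\mu_T)|\}\le T^{-1}\sup_{\mathcal U}D.$$
Let $T\to\infty$. By (a) and compactness of $\overline S$, some $\mu\in\overline S$ satisfies $\ell_1(\mu)=\dots=\ell_n(\mu)=0$. So the closed sets $\{\mu\in\overline S:\mu(L_\mu\varphi)=0\}$, $\varphi\in C_c^\infty$, have the finite intersection property. Any $\pi$ in their intersection satisfies (5).

**Step 4: the process.** Echeverría's theorem gives a stationary solution $X$ that is càdlàg in $\mathbb R^d\cup\{\infty\}$. We show that it is locally bounded.

Here and below, $\psi_n:[0,\infty)\to[0,\infty)$ is smooth, concave and nondecreasing, equal to the identity on $[0,n]$, and constant on $[n+1,\infty)$. The function $\psi_n(Q)$ differs from a constant by an element of $C_c^\infty$. By concavity,
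$$L_\pi\psi_n(Q)\le\psi_n'(Q)L_\pi Q\le(L_\pi Q)^+. \tag{7}$$
Let $\tau_n=\inf\{t:Q(X_t)>n\}$, with $Q(\infty)=\infty$. Optional stopping and stationarity give
$$n\,\mathbb P\big(\tau_n\le t,\ Q(X_0)\le j\big)\le j+t\,\pi\big((L_\pi Q)^+\big).$$
Letting $n\to\infty$ and then $j\to\infty$ shows that $\sup_{s\le t}Q(X_s)<\infty$ almost surely. ∎

For equation (1), this process is a weak solution. Indeed, $X_t-X_0-\int_0^tb(X_s,\pi)\,ds$ is a semimartingale with the deterministic characteristics of $Z$. It is therefore a Lévy process with the law of $Z$ [JS, II.2.42 and II.4.19].

## 4. Lyapunov functions

The gain over (3) comes from Lyapunov functions that vanish on a large ball and on which the noise has little effect.

Let $A_\varepsilon$ be the generator of $\varepsilon Z$, and put $\gamma_r=\gamma+\int_{1<|z|\le r}z\,\nu(dz)$. For every $r\ge1$,
$$\begin{aligned}A_\varepsilon\varphi(x)={}&\varepsilon\gamma_r\cdot\nabla\varphi(x)+\tfrac{\varepsilon^2}2\operatorname{tr}(\Sigma\nabla^2\varphi(x))+\int_{|z|\le r}\big[\varphi(x+\varepsilon z)-\varphi(x)-\varepsilon z\cdot\nabla\varphi(x)\big]\nu(dz)\\&+\int_{|z|>r}\big[\varphi(x+\varepsilon z)-\varphi(x)\big]\nu(dz).\end{aligned} \tag{8}$$

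**Lemma 7.** *Assume (M), and fix $\eta\in(0,1]$ and $\zeta>0$. For every sufficiently large $R$ there exist:*

* *a smooth coercive function $V(x)=v(|x|)\ge0$ that vanishes for $|x|\le R$;*
* *a continuous function $N\ge0$ with $N=0$ on $[0,R]$, $N\ge1$ on $[(1+\eta)R,\infty)$, and $N(r)\to\infty$;*
* *numbers $\zeta_\varepsilon\in[0,\zeta]$ with $\zeta_\varepsilon\to0$ as $\varepsilon\to0$;*

*such that, for all $r>0$, $x\in\mathbb R^d$ and $\varepsilon\in(0,1]$,*
$$v'(r)\ge r^{\beta-1}N(r),\qquad A_\varepsilon V(x)\le\zeta_\varepsilon(1+|x|^p).$$

*Proof.* **Step 1.** Put $\sigma_r=\operatorname{tr}\Sigma+\int_{|z|\le r}|z|^2\nu(dz)$ and $\rho(r)=|\gamma_r|/r+\sigma_r/r^2$. We claim that
$$(1+r^\beta)\rho(r)=o(r^p)\qquad(r\to\infty). \tag{9}$$
The function $\rho$ is bounded on $[1,\infty)$, which settles the case $\beta\le0$. For $\beta>0$, (M) gives
$$r^{\beta-2}\sigma_r=O\big(r^{(\beta-2)^+}\big),\qquad r^{\beta-1}|\gamma_r|=O\big(r^{(\beta-1)^+}\big).$$
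The first is $o(r^p)$ because $\theta>-1$. The second is $o(r^p)$ if $\theta>0$. If $\theta\le0$, then $\beta>1$ and $\mathbb EZ_1=0$, so $\gamma_r=-\int_{|z|>r}z\,\nu(dz)=O(r^{1-\beta})$. This proves (9).

**Step 2.** Fix a smooth nondecreasing $\chi$ with $\chi=0$ on $[0,1]$ and $\chi=1$ on $[1+\eta,\infty)$. For $R\ge2$, put
$$U_R(x)=\chi(|x|/R)+\int_0^{|x|}\chi(s/R)s^{\beta-1}\,ds.$$
This function vanishes for $|x|\le R$. For $|x|\ge R$, with $C$ independent of $R$,
$$0\le U_R(x)\le1+h(|x|),\qquad|x||\nabla U_R(x)|+|x|^2|\nabla^2U_R(x)|\le C(1+|x|^\beta).$$

Let $t=|x|\vee R$ and use (8) with $r=t/2$. The first three terms involve $U_R$ only on the ball $\{y:|y-x|\le t/2\}$, so they vanish if $|x|\le R/2$.

If $|x|>R/2$, then $t\le2|x|$, and every $y$ in that ball with $|y|>R$ satisfies $t/2\le|y|\le3t/2$. By Taylor's formula and (9), the three terms then sum to at most $C(1+t^\beta)\rho(t/2)=o(t^p)$.

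In the last term $|x+\varepsilon z|\le3|z|$, so that term is at most $\int_{|z|>t/2}(1+h(3|z|))\,\nu(dz)$. This tends to $0$ as $t\to\infty$, by (M) and the identity $h(kr)=h(k)+k^\beta h(r)$.

Hence there is a nonincreasing function $e(t)\to0$, independent of $R$ and $\varepsilon$, such that
$$A_\varepsilon U_R(x)\le e(|x|\vee R)(1+|x|^p). \tag{10}$$
For fixed $R$, (8) with $r=1$ and dominated convergence show that $A_\varepsilon U_R\to0$ locally uniformly as $\varepsilon\to0$. Together with (10), this shows that
$$e(R,\varepsilon):=\sup_x\frac{(A_\varepsilon U_R(x))^+}{1+|x|^p}$$
is at most $e(R)$ and tends to $0$ with $\varepsilon$.

**Step 3.** Suppose $e(R)\le\zeta/2$. Choose $R=R_1<R_2<\cdots\to\infty$ with $\sum_je(R_j)\le\zeta$, and set
$$V=\sum_jU_{R_j},\qquad N(r)=\sum_j\chi(r/R_j),\qquad\zeta_\varepsilon=\sum_je(R_j,\varepsilon).$$
The first two sums are locally finite. We have $V(x)\ge N(|x|)\to\infty$ and $v'(r)\ge r^{\beta-1}N(r)$. When $R_j>|x|$, the jump increments of $U_{R_j}$ at $x$ are nonnegative. So $A_\varepsilon V=\sum_jA_\varepsilon U_{R_j}$ by monotone convergence, which gives the bound on $A_\varepsilon V$. Finally, $\zeta_\varepsilon\to0$ by dominated convergence. ∎

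Now assume (H) as well, and write $L^\varepsilon_\mu=b(\cdot,\mu)\cdot\nabla+A_\varepsilon$. Since $q<1$, we can fix $\eta\in(0,1]$ and $\zeta>0$ with $((1+\eta)q)^p<1-\zeta/\lambda$. Choose $M_0$ so that, for all $M\ge M_0$, Lemma 7 applies to $R=r_0+qM$ and
$$((1+\eta)R)^p+\zeta/\lambda<(1-\zeta/\lambda)M^p. \tag{11}$$
For such $M$, take $V$ and $N$ from Lemma 7. Recall that $\nabla V=0$ for $|x|\le R$ and that $\theta+\beta-1=p$. So (H) gives, for $\|\mu\|_p\le M$ and all $x$,
$$L^\varepsilon_\mu V(x)\le\zeta_\varepsilon(1+|x|^p)-\lambda|x|^pN(|x|)\le\Phi(x):=\zeta(1+|x|^p)-\lambda|x|^pN(|x|). \tag{12}$$
Put $K_M=\{\pi\in\mathscr P_0:\pi(\Phi)\ge0\}$. This set does not depend on $\varepsilon$.

**Lemma 8.** *Let $M\ge M_0$.*

*(a) $K_M$ is a nonempty compact convex subset of $\mathscr P_p$, and $\|\pi\|_p<M$ for all $\pi\in K_M$.*

*(b) If $\|\mu\|_p\le M$, then every invariant law of $dY=b(Y,\mu)\,dt+\varepsilon\,dZ$ lies in $K_M$.*

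*Proof.* (a) The function $\Phi$ is continuous, $\Phi(0)>0$, and $\Phi(x)/(1+|x|^p)\to-\infty$. This gives the first assertion. For $\pi\in K_M$,
$$\|\pi\|_p^p\le((1+\eta)R)^p+\pi(|x|^pN)\le((1+\eta)R)^p+\frac\zeta\lambda\big(1+\|\pi\|_p^p\big).$$
By (11), $\|\pi\|_p<M$.

(b) Apply Itô's formula to $\psi_n(V)$ along a solution with constant marginals $\pi$. The local martingale is a martingale because $\psi_n(V)$ and its derivatives are bounded. By the concavity inequality in (7) and by (12), taking expectations gives $0\le\pi(\psi_n'(V)\Phi)$. Since $\Phi$ is bounded above, Fatou's lemma gives $\pi(\Phi)\ge0$. ∎

## 5. Proofs of Theorem 1 and Corollary 2

**Proof of Theorem 1.** Take $M=M_0$ and $\varepsilon=1$.

Under (C1), apply Theorem 3 with $W=|x|^p$, $w=M^p$, $c=0$ and the function $V$ in (12). Condition (a) follows from (C1), condition (b) is clear, and the degree in (d) is $1$. By (12), $D(\mu)\le\mu(\Phi)\le\sup\Phi$. Hence $S\subset K_M$, and Lemma 8(a) gives (c). We obtain a solution $\pi\in K_M$ of (5). By (12) we may take $Q=V$, so $\pi$ is a stationary distribution.

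Under (C2), Lemma 8 shows that $\mu\mapsto\pi^\mu$ maps $K_M$ into itself. On this compact set the weak and $\mathscr P_p$ topologies agree. The Schauder–Tychonoff theorem gives a fixed point. ∎

**Proof of Corollary 2.** Assume condition 2, and take $p=\beta^*$ and $\theta=\theta_1$. Then (M) holds. Since $p\ge\theta_3$, continuity on $\mathbb R^d\times\mathscr P_{\theta_3}$ implies (C1).

If $|x|\ge q\|\mu\|_p$, then $\|\mu\|_{\theta_3}\le|x|/q$, and (2) gives
$$\langle x,b(x,\mu)\rangle\le C_b-\lambda_1|x|^{1+\theta_1}+\lambda_2q^{-\theta_3\theta_4}\langle x\rangle^{\theta_2}|x|^{\theta_3\theta_4}.$$
In the first case of (4), take any $q\in(0,1)$. In the second, take $q<1$ with $\lambda_2q^{-\theta_3\theta_4}<\lambda_1$. Then (H) holds for large $r_0$, and Theorem 1 gives condition 1.

For the converse, let $d=1$ and let $Z$ be a compound Poisson process with jumps in $[1,\infty)$. Apply Itô's formula to a primitive of $g\in C_c^\infty(\mathbb R)$. For any stationary distribution $\pi$ this gives
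$$\int b(x,\pi)g(x)\,\pi(dx)+\iint\Big(\int_x^{x+z}g(s)\,ds\Big)\nu(dz)\,\pi(dx)=0. \tag{13}$$

*Suppose $\theta_3>\beta^*$.* Then $\beta':=\theta_3+1-\theta_1>\beta$. Choose $\nu$ with finite $\beta$-th moment and infinite $\beta'$-th moment. The drift $b(x)=-\lambda_1\operatorname{sgn}(x)|x|^{\theta_1}$ satisfies (2).

Suppose that $\pi\in\mathscr P_{\theta_3}$ is stationary, and let $0\le g_n\uparrow\langle\cdot\rangle^{\beta'-1}$ in (13). The first term stays bounded because $|b|g_n\le\lambda_1\langle\cdot\rangle^{\theta_3}$. By monotone convergence, for some $x$ the function $z\mapsto\int_x^{x+z}\langle s\rangle^{\beta'-1}ds$ is $\nu$-integrable. This function is asymptotic to $z^{\beta'}/\beta'$, a contradiction.

*Suppose (4) fails.* Then $\lambda_1s^{1+\theta_1}\le C+\lambda_2s^{\theta_2+\theta_3\theta_4}$ for some $C$ and all $s\ge0$. Let $Z$ be a Poisson process, and put
$$b(x,\mu)=\frac1{\langle x\rangle}-\lambda_1\operatorname{sgn}(x)|x|^{\theta_1}+\lambda_1\frac{(x^+\wedge\|\mu\|_{\theta_3})^{1+\theta_1}}{x},$$
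where the last term is $0$ for $x\le0$. This drift is continuous. The choice $s=x^+\wedge\|\mu\|_{\theta_3}$ shows that it satisfies (2) with $C_b=1+C$. Moreover, $b(x,\mu)>0$ for $x\le\|\mu\|_{\theta_3}$.

Suppose that $\pi\in\mathscr P_{\theta_3}$ is stationary. If $g\ge0$ is supported in the open set $\{b(\cdot,\pi)>0\}$, both terms in (13) are nonnegative. So this set is $\pi$-null. Hence $x>\|\pi\|_{\theta_3}$ for $\pi$-almost every $x$, which is impossible. ∎

## 6. Proofs of Theorems 5 and 6

**Proof of Theorem 5.** Letting $x\to\xi(\mu)$ along rays in (S) shows that $b(\xi(\mu),\mu)=0$. By (S), this is the only zero of $b(\cdot,\mu)$. By (H), $|\xi(\mu)|<r_0+q\|\mu\|_p$. So $\xi$ is locally bounded and has a closed graph, and is therefore continuous. Also, $F(y)=0$ if and only if $\xi(\delta_y)=y$.

(i) Let $\pi\in\Pi_\varepsilon$. If $M:=\|\pi\|_p\ge M_0$, Lemma 8 would give $\|\pi\|_p<M$. So $\|\pi\|_p<M_0$, and Lemma 8 gives $\pi\in K_{M_0}$.

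Hence a subsequence of $(\pi_n)$ converges in $\mathscr P_p$ to some $\pi$. For $\varphi\in C_c^\infty$ we have $\pi_n(L^{\varepsilon_n}_{\pi_n}\varphi)=0$ and $\|A_{\varepsilon_n}\varphi\|_\infty\to0$. Therefore $\pi(b(\cdot,\pi)\cdot\nabla\varphi)=0$.

Take $\varphi=\psi_k(|\cdot-\xi(\pi)|^2)$ minus a constant, for each $k$. By (S), this forces $\pi=\delta_a$ with $a=\xi(\pi)$. Thus $F(a)=0$.

(ii) Put $W=|\cdot-a|^p$. The sets $\{\mu:\mu(W)\le r^p\}$, $r>0$, form a neighbourhood base at $\delta_a$. Fix a small $r$ such that $a$ is the only zero of $F$ in $\{|y-a|\le r\}$, and put $w=r^p$.

Choose $M\ge M_0$ bounding $\|\mu\|_p$ on $\{\mu(W)\le w\}$. Let $V_0$ be the function in (12), with $R=r_0+qM$, and fix $k\ge9R^2$. We apply Theorem 3 to $L^\varepsilon_\mu$ with
$$c=\xi,\qquad V(x,\mu)=V_0(x)+\psi_k\big(|x-\xi(\mu)|^2\big).$$
Condition (a) follows from (C1), and (b) holds because $|\xi(\mu)|<R$.

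To check (c), put
$$G(x,\mu)=-2\psi_k'\big(|x-\xi(\mu)|^2\big)\,\langle x-\xi(\mu),b(x,\mu)\rangle\ge0.$$
This function is jointly continuous and vanishes for $x$ outside a fixed ball. It is positive when $|x|\le2R$ and $x\ne\xi(\mu)$. By (12) and translation invariance of $A_\varepsilon$,
$$D_\varepsilon(\mu)\le\zeta_\varepsilon(1+M^p)+\|A_\varepsilon\psi_k(|\cdot|^2)\|_\infty-\lambda\mu(|x|^pN)-\mu(G(\cdot,\mu)). \tag{14}$$
The first two terms tend to $0$ with $\varepsilon$. Since $N\to\infty$, (14) gives the boundedness and compactness required in (c).

Suppose the sign condition fails along a sequence $\varepsilon_n\to0$. Then there are $\mu_n$ with $\mu_n(W)=w$ and $D_{\varepsilon_n}(\mu_n)\ge0$. By (14),
$$\mu_n(|x|^pN)\to0,\qquad\mu_n(G(\cdot,\mu_n))\to0.$$
So a subsequence converges in $\mathscr P_p$ to a law $\mu$ with $\mu(W)=w$. This law is supported in $\{|x|\le2R\}$ and satisfies $\mu(G(\cdot,\mu))=0$. Hence $\mu=\delta_y$ with $y=\xi(\delta_y)$ and $|y-a|=r$, contradicting the choice of $r$. So (c) holds for small $\varepsilon$.

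For $|y-a|=r$ we have $y\ne\xi(\delta_y)$, so (S) gives $\langle y-\xi(\delta_y),-F(y)\rangle>0$. By the linear homotopy, the degree in (d) equals the degree of $-F$ on $\{|y-a|<r\}$, which is nonzero.

Theorem 3, with $Q=V_0$, now gives $\pi\in\Pi_\varepsilon$ with $\pi(W)\le r^p$. ∎

**Proof of Theorem 6.** Condition (C1) is clear. For large $|x|\ge q\|\mu\|_p$,
$$\langle x,b(x,\mu)\rangle\le-\lambda'|x|^{1+\theta}+\kappa(q^{-1}-1)|x|^2,$$
so (H) holds with $q$ close to $1$. The map $-b(\cdot,\mu)$ is continuous and strongly monotone. It therefore has a zero, and (S) holds.

Here $F=f$, whose zeros are isolated and lie in a compact set. So they are finite in number, and each has index $\pm1$. A stationary distribution $\pi\in\mathscr P_1$ is invariant for the parameter $\delta_{m(\pi)}$, so it lies in $\mathscr P_p$ by Lemma 8(b).

By Theorem 5, it remains to exclude the following situation: along a sequence $\varepsilon\to0$ there are distinct $\pi,\pi'\in\Pi_\varepsilon$, both converging in $\mathscr P_p$ to the same $\delta_a$, where $f(a)=0$. Put
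$$u=m(\pi)-m(\pi'),\qquad K=\frac{\kappa}{\kappa-\Lambda}.$$

The frozen drifts are locally Lipschitz and dissipative, and the noise is additive. So the two frozen equations have unique global pathwise solutions. Solve them with the same noise, starting from any coupling of $\pi$ and $\pi'$ independent of $Z$. Then $X_t\sim\pi$ and $X_t'\sim\pi'$ for all $t$, and $\Delta=X-X'$ satisfies
$$\dot\Delta_t=f(X_t)-f(X_t')-\kappa(\Delta_t-u). \tag{15}$$
It follows that
$$|\Delta_t|\le e^{-(\kappa-\Lambda)t}|\Delta_0|+K|u|\big(1-e^{-(\kappa-\Lambda)t}\big).$$

Any weak limit point of the law of $(X_t,X_t')$ as $t\to\infty$ is therefore a coupling of $\pi$ and $\pi'$ supported on $\{|x-x'|\le K|u|\}$. Restart from that coupling. Then $|\Delta_t|\le K|u|$ almost surely for all $t$. In particular $u\ne0$, since $\pi\ne\pi'$.

Let $\omega(r)=\sup_{|y-a|\le r}|Df(y)-Df(a)|$. This function is continuous, vanishes at $0$, and is at most $C(1+r^p)$. By the mean value formula,
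$$|f(X_t)-f(X_t')-Df(a)\Delta_t|\le K|u|\big(\omega(|X_t-a|)+\omega(|X_t'-a|)\big).$$
In particular, $f(X_t)-f(X_t')$ is bounded in $L^1$ uniformly in $t$. Since $\mathbb E\Delta_t=u$ for all $t$, (15) gives $\int_0^1\mathbb E[f(X_t)-f(X_t')]\,dt=0$. Hence
$$|Df(a)u|\le K|u|\int\omega(|x-a|)\,(\pi+\pi')(dx).$$
The integral tends to $0$ because $\pi,\pi'\to\delta_a$ in $\mathscr P_p$. As $u\ne0$, this contradicts the invertibility of $Df(a)$. ∎

## References

[A] A. Alecio, *Phase transitions of McKean–Vlasov SDEs in multi-well landscapes*, arXiv:2307.16846.

[BSY] J. Bao, M. Scheutzow, C. Yuan, *Existence of invariant probability measures for functional McKean–Vlasov SDEs*, arXiv:2107.13881.

[BW] J. Bao, J. Wang, *Stationary distributions of McKean–Vlasov SDEs with jumps: existence, uniqueness, and multiplicity*, arXiv:2504.15898.

[Da] D. A. Dawson, *Critical dynamics and fluctuations for a mean-field model of cooperative behavior*, J. Stat. Phys. 31 (1983), 29–85.

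[De] G. Debreu, *Market equilibrium*, Proc. Natl. Acad. Sci. USA 42 (1956), 876–878.

[EK] S. N. Ethier, T. G. Kurtz, *Markov Processes: Characterization and Convergence*, Wiley, 1986.

[EMR] M. Escobedo, S. Mischler, M. Rodriguez Ricard, *On self-similarity and stationary problem for fragmentation and coagulation models*, Ann. Inst. H. Poincaré Anal. Non Linéaire 22 (2005), 99–125.

[GD] A. Granas, J. Dugundji, *Fixed Point Theory*, Springer, 2003.

[HSS] W. Hammersley, D. Šiška, Ł. Szpruch, *McKean–Vlasov SDEs under measure dependent Lyapunov conditions*, arXiv:1802.03974.

[HWX] S. Hua, T. Wang, L. Xie, *Long-time behavior of McKean–Vlasov stochastic systems with singular coefficients*, arXiv:2609.27267.

[JS] J. Jacod, A. N. Shiryaev, *Limit Theorems for Stochastic Processes*, 2nd ed., Springer, 2003.

[LQYZ] C. Liu, B. Qu, J. Yao, Y. Zhi, *Connecting orbits in cooperative McKean–Vlasov SDEs*, arXiv:2407.18853.

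[T] J. Tugaut, *Phase transitions of McKean–Vlasov processes in double-wells landscape*, Stochastics 86 (2014), 257–284.

[Z] S.-Q. Zhang, *Existence and non-uniqueness of stationary distributions for distribution dependent SDEs*, Electron. J. Probab. 28 (2023), Paper No. 93.
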